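\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\one{\mathbf 1}

\begin{document}

\title{A short proof of the central limit theorem for\\ stochastic heat equations in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} We consider the stochastic heat equation on the unit interval with a bounded, stationary and ergodic random drift, made of a gradient part and a divergence-free part. Xu proved that the diffusively rescaled solution converges in law to a Gaussian constant function, in $L^1$ with respect to the environment. We give a short, self-contained proof, which yields the convergence for almost every environment and every initial condition. The upper bound $1$ stated by Xu for the limiting variance is recovered for gradient drifts. We show that it is false in general and give a bound valid in all cases.

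\section{Introduction and main result}

Central limit theorems for diffusions in a stationary and ergodic medium go back to \cite{K79} and \cite{PV81}, and divergence-free drifts are treated in \cite{O88}. The usual method, developed in \cite{KV86} and surveyed in \cite{KLO12}, follows the medium from the moving particle and turns the position into a martingale by adding a corrector.

Xu carried this method over to the random string of \cite{F83}, for a periodic drift in \cite{X17} and for a random one in \cite{X15}. The proof in \cite{X15}, the only one we know of, has four main steps. The stationary measure is obtained by Galerkin approximation. Its ergodicity is deduced from the strong Feller theory of \cite{PZ95}. A common core for the generator and its adjoint is built from gradient estimates and from a smoothing of the drift that must keep the divergence-free condition. Finally, the general theory of additive functionals under a sector condition is invoked.

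We replace these steps by two observations. First, the drift is bounded and the noise acts on every mode. Girsanov's theorem then gives ergodicity, and one energy estimate for the \emph{linear} equation gives a core, on which stationarity is an integration by parts. The drift is never approximated, and the adjoint does not appear. Second, the string can escape in only one direction, that of the constant functions. The corrector is therefore a stationary function plus an integral along a line, and Birkhoff's theorem shows that it is negligible, even in a fixed environment.

No result of \cite{X15} is used, but we take from it the environment process and the idea of controlling the divergence-free part by the Poincar\'e inequality for Wiener measure. Other ingredients also have precedents. Perturbations of Ornstein--Uhlenbeck semigroups are studied in $L^2$ in \cite{CG95, DZ95}, and Girsanov's theorem is used to simplify strong Feller arguments in \cite{MS00}. Solving the cell problem by the Lax--Milgram lemma is classical in homogenization. Birkhoff's theorem is the standard way to bound a corrector along a line \cite{BB07}, and asymptotically linear martingales are used for walks on a strip in \cite{DG20}.

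We now fix the notation. Let $H = L^2[0,1]$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_H$. Let $E = C[0,1]$, with norm $\|\cdot\|_\infty$, and let $\mu_0$ be the Wiener measure on $E_0 = \{w \in E;\ w(0) = 0\}$. The Neumann heat semigroup $S_t$, generated by $\frac12\partial_x^2$, satisfies $S_te_k = e^{-\alpha_kt}e_k$, where
$$e_0 = \one, \qquad e_k(x) = \sqrt2\cos(k\pi x) \quad (k \geq 1), \qquad \alpha_k = k^2\pi^2/2 \quad (k \geq 0).$$
We write $u_k = \langle u, e_k\rangle$ for the coordinates of $u \in H$, $D$ for the Fr\'echet derivative in $u$, and $\partial_kf = \langle Df, e_k\rangle$.

The environment is a probability space $(\Sigma, \mathscr A, \bQ)$ with a jointly measurable group of transformations $\{\tau_c;\ c \in \bR\}$. A measurable function $f(\sigma, u)$ is called \emph{stationary} if
$$f(\tau_c\sigma, u) = f(\sigma, u + c\one) \quad \text{for all } \sigma, u, c.$$
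Let $V: \Sigma \times H \to \bR$ and $B: \Sigma \times H \to H$ be stationary, with $V$ of class $C^1$ and $B$ continuous in $u$, and put $U = DV + B$. Given a cylindrical Brownian motion $W$ on $H$, defined under a probability $\bP$, we study
$$\partial_tu = \tfrac12\partial_x^2u - U(\sigma, u) + \dot W$$
with Neumann boundary conditions and initial condition $v \in E$. In mild form,
\begin{equation}\label{spde}
u(t) = S_tv - \int_0^t S_{t-r}U(\sigma, u(r))\,dr + z(t), \qquad z(t) = \int_0^t S_{t-r}\,dW_r.
\end{equation}
The assumptions are the following.

\medskip\noindent
\textbf{(A1)} For each $\sigma$, the map $U(\sigma, \cdot): H \to H$ is Lipschitz continuous.

\smallskip\noindent
\textbf{(A2)} $|V|$, $\|DV\|_H$ and $\|B\|_H$ are bounded on $\Sigma \times H$.

\smallskip\noindent
\textbf{(A3)} $\bQ$ is invariant and ergodic under $\{\tau_c\}$.

\smallskip\noindent
\textbf{(A4)} For each $\sigma$ and each $C_b^1$ function $f$ of finitely many continuous linear functionals on $H$,
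$$\int_{E_0} e^{-2V(\sigma, w)}\langle B(\sigma, w), Df(w)\rangle\,\mu_0(dw) = 0.$$

\noindent
This is the setting of \cite{X15}, once the field is realized on its path space (as in Sect.~2 there) and an invariant null set of environments is discarded. It is also assumed in \cite{X15} that the field is not almost surely fixed by all shifts, which we do not need. Equation \eqref{spde} has a unique solution $u = u^{\sigma, v}$. It is a continuous Markov process in $E$ (see \cite{F83, DZ14}) and depends measurably on $(\sigma, v)$.

\begin{thm}\label{clt}
Assume \textbf{(A1)} to \textbf{(A4)}, and let $\Phi_a$ be the centered Gaussian density with the variance $a^2$ given in \eqref{variance} below. For $\bQ$-almost every $\sigma$, every $v \in E$ and every bounded continuous $f$ on $E$,
\begin{equation}\label{limit}
\lim_{t \to \infty} E_\bP\left[f\left(\frac{u^{\sigma, v}(t)}{\sqrt t}\right)\right] = \int_\bR f(y\one)\Phi_a(y)\,dy.
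\end{equation}
In particular, \eqref{limit} holds in $L^1(\bQ)$. Moreover, with $\Lambda = \exp(\sup V - \inf V)$ and $\beta = \sup|\langle B, \one\rangle|$,
\begin{equation}\label{bounds}
\Lambda^{-2} \leq a^2 \leq 1 + 4\Lambda^2\beta^2.
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{X15} asserts the convergence in $L^1(\bQ)$, with the same $a^2$, and the bounds $C(V) \leq a^2 \leq 1$ with $C(V) > 0$. The almost sure convergence is left open in Remark 1.2 there. Theorem \ref{clt} contains all these assertions except $a^2 \leq 1$, which it gives when $\langle B, \one\rangle = 0$, and in particular when $B = 0$. That inequality is \emph{false} in general, by Example \ref{example}. The energy identity from which it is derived in \cite[Sect.~3]{X15} omits the contribution of $B$.
\end{rem}

Sect.~2 establishes the properties of the environment process, and Sect.~3 contains the proof of Theorem \ref{clt}. We first describe the counterexample, which plays no role in the proof.

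\begin{eg}\label{example}
Let $\Sigma = \bR/2\pi\mathbb Z$ with the uniform law, $\tau_c\sigma = \sigma + c$ and $V = 0$. For $j = 1, 2$ put
$$\eta_j = e_j - \sqrt2\,\one, \qquad \delta_jF = \langle DF, \eta_j\rangle - 2\alpha_ju_jF.$$
Since $\eta_j(0) = 0$ and $\int_0^1\eta_j'\,dw = 2\alpha_jw_j$, the Cameron--Martin formula gives $E_{\mu_0}[F\langle Df, \eta_j\rangle] = -E_{\mu_0}[f\,\delta_jF]$. Also $\delta_1\delta_2 = \delta_2\delta_1$, because $\eta_1 \perp e_2$ and $\eta_2 \perp e_1$. Choose a nonzero $\psi \in C_c^\infty(\bR^2)$ and set
$$\Psi = \sin(\sigma + u_0)\,\psi(u_1, u_2), \qquad B = (\delta_2\Psi)\eta_1 - (\delta_1\Psi)\eta_2.$$
Then $B$ is stationary, bounded and Lipschitz, and \textbf{(A4)} holds since
$$E_{\mu_0}\langle B, Df\rangle = -E_{\mu_0}[f\,(\delta_1\delta_2 - \delta_2\delta_1)\Psi] = 0.$$
With $p = \exp(-\alpha_1u_1^2 - \alpha_2u_2^2)$ we have
$$\langle B, \one\rangle = \sqrt2\,\sin(\sigma + u_0)\,p^{-1}(\partial_1 - \partial_2)(p\psi).$$
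This is not the zero function, as $p\psi$ is nonzero and compactly supported. A shift by half a period changes the sign of $B$, so the extra assumption of \cite{X15} holds too. Remark \ref{enhancement} shows that $a^2 > 1$.
\end{eg}

\section{The environment process}

Each element of $E$ is uniquely of the form $w + c\one$ with $w \in E_0$. Stationary functions on $\Sigma \times E$ can thus be identified with functions on $\Xi = \Sigma \times E_0$. On $\Xi$ consider the probability measures
$$m = \bQ \otimes \mu_0, \qquad \pi = Z^{-1}e^{-2V}m.$$
We use $\|\cdot\|_m$, $\|\cdot\|_\pi$ and the corresponding inner products for both real and $H$-valued functions. The two norms are equivalent, and $L^2$ denotes the common space of real functions.

Let $c(t) = u(t, 0)$ be the height of the left end of the string. The \emph{environment process} is
$$\xi_t = \big(\tau_{c(t)}\sigma,\ u(t) - c(t)\one\big) \in \Xi,$$
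so that $f(\xi_t) = f(\sigma, u(t))$ for stationary $f$. Uniqueness for \eqref{spde} gives
\begin{equation}\label{covariance}
u^{\sigma, v + c\one}(t) = u^{\tau_c\sigma, v}(t) + c\one.
\end{equation}
Hence $\cP_tf(\sigma, v) = E_\bP f(\sigma, u^{\sigma, v}(t))$ is stationary whenever $f$ is, and $\xi_t$ is a Markov process with semigroup $\cP_t$. Let $\cT_t$ be the same semigroup for $U = 0$, and let $\kappa = \sup\|U\|_H$.

\begin{lem}\label{girsanov}
Let $f \geq 0$ be stationary.
\begin{enumerate}
\item[(i)] $(\cP_tf)^2 \leq e^{\kappa^2t}\,\cT_t(f^2)$.
\item[(ii)] If $\cP_1f$ vanishes on a set of positive $\pi$-measure, then for $\bQ$-almost every $\sigma$ we have $\cP_1f(\sigma, v) = 0$ for all $v \in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U_r = U(\sigma, u(r))$ and $N = \exp(\int_0^t\langle U_r, dW_r\rangle - \frac12\int_0^t\|U_r\|_H^2\,dr)$. By Girsanov's theorem \cite[Chap.~10]{DZ14}, $u$ solves the linear equation up to time $t$ under $N\bP$. The Cauchy--Schwarz inequality gives $(\cP_tf)^2 \leq E_\bP[N^{-1}]\,\cT_t(f^2)$, and $E_\bP[N^{-1}] \leq e^{\kappa^2t}$. This is (i).

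For (ii), absorb the initial condition into the drift:
$$u(1) = \int_0^1 S_{1-r}\big(dW_r + (S_rv - U_r)\,dr\big).$$
As $S_rv - U_r$ is bounded in $H$, Girsanov's theorem shows that the law of $u^{\sigma, v}(1)$ is equivalent to that of $z(1)$, whatever $\sigma$ and $v$. Thus $\cP_1f(\sigma, \cdot)$ vanishes everywhere as soon as it vanishes somewhere. The set of $\sigma$ for which it does is invariant under $\{\tau_c\}$ and has positive measure, so it has full measure by \textbf{(A3)}.
\end{proof}

Under $\mu_0$ the coordinates $w_k = -\frac{\sqrt2}{k\pi}\int_0^1\sin(k\pi x)\,dw(x)$, $k \geq 1$, are independent centered Gaussians with variances $1/(2\alpha_k)$. This is also the equilibrium law of these coordinates under the linear equation. For stationary $F$, the average $E_\bQ F(\cdot, u)$ does not change when a constant is added to $u$, so it depends only on $(u_k)_{k \geq 1}$. It follows that \emph{$m$ is invariant for $\cT_t$}. It also follows that
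\begin{equation}\label{ibp}
E_m[\partial_kF] = 2\alpha_k\,E_m[u_kF], \qquad k \geq 0,
\end{equation}
if $F$ is stationary and $C^1$ in $u$, with $F$ and $DF$ bounded. Indeed, for $k \geq 1$ this is Gaussian integration by parts, and for $k = 0$ both sides vanish.

Let $\cC$ be the class of stationary functions $f^\dagger(\sigma, u_0, \ldots, u_n)$, $n \geq 0$, where $f^\dagger$ is smooth in the real variables and it and each of its derivatives are bounded on $\Sigma \times \bR^{n+1}$. This class is dense in $L^2$. Indeed, a stationary function depends only on $\tau_{u_0}\sigma$ and $(u_k)_{k \geq 1}$. So the products $\psi(\tau_{u_0}\sigma)\phi(u_1, \ldots, u_n)$, with $\psi$ bounded and $\phi \in C_b^\infty$, span a dense subspace, and mollifying in $u_0$ puts them in $\cC$.

For $h \in \cC + \bR u_0$ define
$$\cL h = \sum_{k \geq 0}\big(\tfrac12\partial_k^2h - \alpha_ku_k\partial_kh\big), \qquad \cK h = \cL h - \langle U, Dh\rangle.$$
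The sum is finite, and $Dh$ and $\cK h$ are stationary and square integrable. The finite-dimensional It\^o formula reads
\begin{equation}\label{ito}
h(\sigma, u(t)) - h(\sigma, v) = \int_0^t\cK h(\xi_r)\,dr + \int_0^t\langle Dh(\xi_r), dW_r\rangle.
\end{equation}
Let $\cG$ be the closure of $\{Df;\ f \in \cC\}$ in $L^2(\pi; H)$, and write
$$\bar f(\sigma) = \int_{E_0}f(\sigma, w)\,\mu_0(dw).$$

\begin{lem}\label{form}
There is a linear map $R: \cG \to L^2$ such that $R(Df) = f - \bar f$ on $\Xi$ for $f \in \cC$, and $\|RG\|_\pi \leq \Lambda\|G\|_\pi$. The bounded bilinear form
$$\cE(F, G) = \tfrac12\langle F, G\rangle_\pi + E_\pi\big[\langle B, F\rangle\,RG\big], \qquad F \in L^2(\pi; H),\ G \in \cG,$$
satisfies, for $h \in \cC + \bR u_0$, $g \in \cC$ and $G \in \cG$,
\begin{equation}\label{energy}
\langle -\cK h, g\rangle_\pi = \cE(Dh, Dg), \qquad \cE(G, G) = \tfrac12\|G\|_\pi^2.
\end{equation}
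\end{lem}

\begin{proof}
A Gaussian vector $Y$ with covariance matrix $Q$ satisfies the Poincar\'e inequality $\Var\phi(Y) \leq \|Q\|\,E|\nabla\phi(Y)|^2$. For $Y = (w_0, \ldots, w_n)$ we have $\|Q\| \leq \tr Q \leq E_{\mu_0}\|w\|_H^2 = \frac12$. Applying this for each $\sigma$ gives $\|f - \bar f\|_m \leq \|Df\|_m$. The supremum of $d\pi/dm$ is at most $\Lambda^2$ times its infimum, so $\|f - \bar f\|_\pi \leq \Lambda\|Df\|_\pi$. This defines $R$.

Take $F = e^{-2V}g\,\partial_kh$ in \eqref{ibp} and sum over $k$ to get
$$\langle -\cK h, g\rangle_\pi = \tfrac12\langle Dh, Dg\rangle_\pi + E_\pi\big[\langle B, Dh\rangle\,g\big].$$
Now \textbf{(A4)} applies to $h(\sigma, \cdot)$ for each $\sigma$ (approximate $u_0$ by $n\sin(u_0/n)$). So we may subtract $\bar g(\sigma)$ from $g$ in the last term, which gives the first identity. Applied to $(g - \bar g(\sigma))^2$, \textbf{(A4)} gives $E_\pi[\langle B, Dg\rangle(g - \bar g)] = 0$. The second identity follows by density.
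\end{proof}

\begin{prop}\label{core}
$\cP_t$ is a strongly continuous semigroup on $L^2$, and its generator is the closure of $\cK|_\cC$. The measure $\pi$ is stationary and ergodic for $\xi_t$.
\end{prop}

\begin{proof}
Lemma \ref{girsanov}(i) and the invariance of $m$ for $\cT_t$ give $\|\cP_tf\|_m \leq e^{\kappa^2t/2}\|f\|_m$. By \eqref{ito}, $\cP_tf - f = \int_0^t\cP_r\cK f\,dr$ for $f \in \cC$. Hence $\cP_t$ is strongly continuous and its generator extends $\cK|_\cC$. Any $\lambda > \kappa^2/2$ lies in the resolvent set, so $\cC$ is a core provided that $(\lambda - \cK)\cC$ is dense.

Given $g \in \cC$, let $f = \int_0^\infty e^{-\lambda t}\cT_tg\,dt$. Since
$$\cT_tg(\sigma, u) = E_\bP\,g^\dagger\big(\sigma, (e^{-\alpha_kt}u_k + z_k(t))_{0 \leq k \leq n}\big),$$
the derivatives of $\cT_tg$ obey the same bounds as those of $g$, and so $f \in \cC$. The preceding paragraph and \eqref{energy}, both for $V = 0$ and $B = 0$, give $(\lambda - \cL)f = g$ and
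$$\sqrt{2\lambda}\,\|f\|_m\|Df\|_m \leq \lambda\|f\|_m^2 + \tfrac12\|Df\|_m^2 = \langle g, f\rangle_m \leq \|g\|_m\|f\|_m.$$
Therefore
$$\|(\lambda - \cK)f - g\|_m = \|\langle U, Df\rangle\|_m \leq q\|g\|_m, \qquad q = \kappa/\sqrt{2\lambda} < 1.$$
By density, every $g \in L^2$ is within distance $q\|g\|_m$ of $(\lambda - \cK)\cC$. No nonzero $g$ can then be orthogonal to this subspace, so it is dense.

Taking $g = 1$ in \eqref{energy} gives $E_\pi[\cK f] = 0$ on the core, hence on the whole domain. Thus $E_\pi[\cP_tf]$ is constant in $t$, and $\pi$ is stationary.

A stationary Markov process is ergodic if every set $A$ whose indicator satisfies $\cP_t\chi_A = \chi_A$ almost everywhere, for each $t$, has measure $0$ or $1$ \cite[Sect.~3.2]{DZ96}. If such a set has $\pi(A) < 1$, then Lemma \ref{girsanov}(ii) gives $\cP_1\chi_A = 0$ almost everywhere, so $\pi(A) = 0$.
\end{proof}

From now on $\cK$ also denotes the generator. As $\pi$ is stationary, $\cP_t$ is a contraction for $\|\cdot\|_\pi$, and $\lambda - \cK$ is invertible for every $\lambda > 0$. Since $\|Df\|_\pi^2 = 2\langle -\cK f, f\rangle_\pi$ on $\cC$, the derivative extends to a map $D: \dom(\cK) \to \cG$, continuous in the graph norm. Then \eqref{energy} holds with $\dom(\cK)$ in place of $\cC$.

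\section{Central limit theorem for $u(t)/\sqrt t$}

The drift of the spatial mean $u_0$ is $b = \cK u_0 = -\langle U, \one\rangle$. For $\lambda > 0$ let $f_\lambda = (\lambda - \cK)^{-1}b$. By Lemma \ref{form} and the Lax--Milgram lemma, there is a unique $G \in \cG$ such that
\begin{equation}\label{cell}
\cE(\one + G, F) = 0 \quad \text{for all } F \in \cG.
\end{equation}
By \eqref{energy}, this means that $\cE(G, Dg) = \langle b, g\rangle_\pi$ for all $g \in \dom(\cK)$.

\begin{prop}\label{resolvent}
As $\lambda \downarrow 0$, we have $\|Df_\lambda - G\|_\pi \to 0$ and $\|\cK f_\lambda + b\|_\pi \to 0$.
\end{prop}

\begin{proof}
Put $F_\lambda = Df_\lambda - G$. Then $\lambda\langle f_\lambda, g\rangle_\pi + \cE(F_\lambda, Dg) = 0$ for $g \in \dom(\cK)$. The choice $g = f_\lambda - \phi$ with $\phi \in \cC$ gives
$$\lambda\|f_\lambda\|_\pi^2 + \tfrac12\|F_\lambda\|_\pi^2 = \lambda\langle f_\lambda, \phi\rangle_\pi + \cE(F_\lambda, D\phi - G).$$
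If $C$ is the norm of $\cE$, Young's inequality yields
$$\tfrac\lambda2\|f_\lambda\|_\pi^2 + \tfrac14\|F_\lambda\|_\pi^2 \leq \tfrac\lambda2\|\phi\|_\pi^2 + C^2\|D\phi - G\|_\pi^2.$$
Let $\lambda \downarrow 0$ and then $D\phi \to G$. We obtain $F_\lambda \to 0$ and $\cK f_\lambda + b = \lambda f_\lambda \to 0$.
\end{proof}

The limiting variance is
\begin{equation}\label{variance}
a^2 = \|\one + G\|_\pi^2 = \lim_{\lambda \downarrow 0}E_\pi\|\one + Df_\lambda\|_H^2.
\end{equation}
The last expression is the definition in \cite{X15}. (The extension of $D$ does not depend on the core chosen, since $\int_0^t\langle Df(\xi_r), dW_r\rangle$ is the martingale part of $f(\xi_t)$.)

Let $\bP^\pi = \pi \otimes \bP$, so that $\xi_0 = (\sigma, v)$ has law $\pi$ and $c(0) = 0$. Define
$$M_t = \int_0^t\langle\one + G(\xi_r), dW_r\rangle, \qquad \gamma = \overline{\langle G, \one\rangle}, \qquad \theta(\sigma, w) = w_0 + RG(\sigma, w).$$
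Then $\theta \in L^2$ and $\gamma \in L^2(\bQ)$. By \eqref{ibp} with $k = 0$ and density,
\begin{equation}\label{centered}
E_\bQ[\gamma] = E_m\langle G, \one\rangle = 0.
\end{equation}
The next identity is where the one-dimensional geometry enters.

\begin{prop}\label{decomposition}
For each $t \geq 0$, $\bP^\pi$-almost surely,
\begin{equation}\label{identity}
M_t = c(t) + \int_0^{c(t)}\gamma(\tau_s\sigma)\,ds + \theta(\xi_t) - \theta(\xi_0).
\end{equation}
\end{prop}

\begin{proof}
Since $\cC$ is a core, Proposition \ref{resolvent} provides $\phi_j \in \cC$ with $D\phi_j \to G$ and $\cK\phi_j \to -b$ in $\|\cdot\|_\pi$. Define $\gamma_j$ and $\theta_j$ as above, with $D\phi_j$ in place of $G$. For $w \in E_0$ and $c \in \bR$, the function $h = u_0 + \phi_j$ satisfies
$$h(\sigma, w + c\one) = c + \bar\phi_j(\tau_c\sigma) + \theta_j(\tau_c\sigma, w), \qquad \frac{d}{dc}\bar\phi_j(\tau_c\sigma) = \gamma_j(\tau_c\sigma).$$
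Hence \eqref{ito} becomes
\begin{multline*}
\int_0^t\langle\one + D\phi_j(\xi_r), dW_r\rangle + \int_0^t(b + \cK\phi_j)(\xi_r)\,dr \\
= c(t) + \int_0^{c(t)}\gamma_j(\tau_s\sigma)\,ds + \theta_j(\xi_t) - \theta_j(\xi_0).
\end{multline*}
Let $j \to \infty$. By the stationarity of $\pi$, the left-hand side tends to $M_t$ in $L^2(\bP^\pi)$, and the last two terms converge as well. The remaining integral converges in probability, because $c(t)$ is finite and, for every $L > 0$,
$$E_\bQ\int_{-L}^L|\gamma_j - \gamma|(\tau_s\sigma)\,ds = 2L\,E_\bQ|\gamma_j - \gamma| \to 0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We first compare the string with $M$ under $\bP^\pi$. Let
$$\rho_n = \sup_{n \leq t \leq n+1}\|u(t) - c(n)\one\|_\infty.$$
By \eqref{covariance} and the stationarity of $\pi$, all $\rho_n$ have the same law. Since $\|S_r\|_{H \to E} \leq (2\sum_ke^{-2\alpha_kr})^{1/2} \leq Cr^{-1/4}$ for $r \leq 1$, equation \eqref{spde} gives
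$$\rho_0 \leq \|v\|_\infty + 2C\kappa + \sup_{t \leq 1}\|z(t)\|_\infty.$$
This is square integrable, because the supremum of a continuous Gaussian field on a compact set has all moments (Fernique's theorem). By the Borel--Cantelli lemma, identically distributed square integrable variables are almost surely $o(\sqrt n)$. This applies to $\rho_n$ and to $\theta(\xi_n)$.

By \eqref{centered} and Birkhoff's theorem for $\{\tau_c\}$, almost surely $\int_0^c\gamma(\tau_s\sigma)\,ds = o(|c|)$ as $|c| \to \infty$. So \eqref{identity} gives
$$|M_n - c(n)| \leq \varepsilon|c(n)| + o(\sqrt n) \quad \text{for every } \varepsilon > 0.$$
Taking $\varepsilon = \frac12$ shows that $|c(n)| \leq 2|M_n| + o(\sqrt n)$. Consequently, almost surely,
\begin{equation}\label{pathwise}
\|u(t) - M_{\lfloor t\rfloor}\one\|_\infty = o\big(|M_{\lfloor t\rfloor}| + \sqrt t\big), \qquad \frac{[M]_t}{t} \to a^2.
\end{equation}
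The second statement is Birkhoff's theorem for $\xi_t$, applied to the quadratic variation $[M]_t = \int_0^t\|\one + G(\xi_r)\|_H^2\,dr$.

Now condition on $\xi_0$. For $\pi$-almost every $(\sigma, v)$, the process $M$ is a continuous martingale under $\bP$, and \eqref{pathwise} holds $\bP$-almost surely. For a continuous martingale with $M_0 = 0$ and $[M]_t/t \to a^2$ in probability, $M_t/\sqrt t$ converges in law to $N(0, a^2)$ \cite[Theorem 7.1.4]{EK86}. Together with \eqref{pathwise}, this proves \eqref{limit} for $\pi$-almost every $(\sigma, v)$.

To reach every initial condition, let $A$ be the set of $(\sigma, v) \in \Sigma \times E$ at which \eqref{limit} fails for some $f$. It is measurable, since it suffices to test countably many $f$ along rational times, and $\chi_A$ is stationary by \eqref{covariance}. We have just shown that $E_\pi[\cP_1\chi_A] = E_\pi[\chi_A] = 0$. By Lemma \ref{girsanov}(ii), for $\bQ$-almost every $\sigma$ and all $v$, we have $(\sigma, u^{\sigma, v}(1)) \notin A$ almost surely. The Markov property at time $1$ and bounded convergence then give \eqref{limit} at $(\sigma, v)$. Convergence in $L^1(\bQ)$ follows by bounded convergence.

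It remains to prove \eqref{bounds}. Since $d\pi/dm \geq \Lambda^{-2}$, \eqref{centered} gives
$$a^2 \geq \Lambda^{-2}\|\one + G\|_m^2 = \Lambda^{-2}\big(1 + \|G\|_m^2\big) \geq \Lambda^{-2}.$$
Taking $F = G$ in \eqref{cell} gives $\langle\one, G\rangle_\pi + \|G\|_\pi^2 = -2E_\pi[\langle B, \one\rangle RG]$. Hence
$$a^2 = 1 - \|G\|_\pi^2 - 4E_\pi\big[\langle B, \one\rangle RG\big] \leq 1 - \|G\|_\pi^2 + 4\Lambda\beta\|G\|_\pi \leq 1 + 4\Lambda^2\beta^2. \qedhere$$
\end{proof}

\begin{rem}\label{enhancement}
If $V = 0$, then $\pi = m$ and $a^2 = 1 + \|G\|_m^2$ by \eqref{centered}. Moreover $G = 0$ forces $\langle b, g\rangle_m = \cE(G, Dg) = 0$ for all $g \in \cC$, that is, $\langle B, \one\rangle = 0$ almost everywhere. So for $V = 0$, every admissible $B$ whose spatial mean is not almost everywhere zero has $a^2 > 1$. This is the case in Example \ref{example}.
\end{rem}

\end{document}
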